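\documentclass[reqno,10pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ii}{\mathrm i}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\ga}{\gamma}

\title[Identification of forces at all scales in the 2D NSE]{On the identification of driving forces at all scales from a fixed number of low modes in the 2D Navier--Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study whether a time-independent force in the periodic two-dimensional Navier--Stokes equations can be recovered at all scales from the largest scales of a single flow. We prove that the twelve real Fourier coefficients with $|k|\le2$, observed on any time interval, determine both the initial state and an arbitrary smooth force, provided that the initial state is Baire generic in a prescribed ball of a Besov space. If the kinetic energy is observed as well, no a priori bound is needed, and the conclusion holds for generic initial states in every Sobolev space. If a generic initial state is known up to a smooth error, one Fourier coefficient suffices. No condition is placed on the viscosity, or on the size or spectrum of the force. As a consequence, a least-squares scheme recovers every Fourier mode of the force as the noise vanishes.
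\end{abstract}

\maketitle

{\noindent\small\emph{Keywords:} unknown external force, identifiability, inverse source problem, data assimilation, Reynolds stress, Navier--Stokes equations.}

\section{Introduction}

Before a fluid model can be used, its parameters have to be found from observations. The body force is particularly hard to obtain, since it is a whole vector field and may act on scales that no instrument resolves. This article asks how much of it can be read from the largest scales of one flow whose initial state is also unknown.

We consider the two-dimensional Navier--Stokes equations (2D NSE)
\begin{equation}\label{eq:intro}
\partial_tu+(u\cdot\nabla)u=\nu\Delta u-\nabla p+f,\qquad \nabla\cdot u=0,
\end{equation}
on the periodic square $\Omega=[0,2\pi]^2$. The viscosity $\nu>0$ is known. The force $f$ is smooth and independent of time. The data are the Fourier modes $P_Nu(t)$, $|k|\le N$, on a time interval.

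The existing theory rests on the determining modes of Foias and Prodi \cite{FP} and the nudging scheme of Azouani, Olson and Titi \cite{AOT}. Martinez \cite{Mar} proved that the force can be recovered as $t\to\infty$ when $f=P_Nf$ and $N$ is large in terms of the Grashof number; see also \cite{FLMW}. Br\"ocker, Carigi, Kuna and Martinez \cite{BCKM} extended this to forces whose small scales are a prescribed function of their large scales. Identifiability of the viscosity is studied in \cite{BH,MSW}. In these results on the force, the unknown is in effect confined to the observed modes. Whether anything can be learned about the force beyond those modes was raised as an open problem in \cite[Remark 4.6]{Mar}.

We show that, for generic initial states, all of the force is determined, and that $N=2$ is enough at every Grashof number. Theorem~\ref{thm:low} uses only the low modes and assumes an a priori bound on the initial state. Theorem~\ref{thm:energy} replaces that bound by one further scalar observation, the kinetic energy. Theorem~\ref{thm:one} uses a single Fourier coefficient when the rough part of the initial state is known. In each case the exceptional set of initial states is independent of the force. Some exceptional set is unavoidable; see Remark~\ref{rmk:steady}.

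The obstacle is that the equation for $P_Nu$ contains only $P_Nf$. The rest of the force is felt indirectly, through the Reynolds stress. A steady flow yields only finitely many numbers, so transients must be used. A small wave packet of high frequency in the initial state produces a short burst of stress. The decay of this burst records the strain of the surrounding flow and, one order later, the strain of the force. If the packet were known, it would serve as a measuring device. But it is not known, and a competing solution may try to imitate the burst with other small scales.

Our main step excludes such imitation. We use packets that are extremal for an observable quadratic form. A competitor can match the burst from such a packet only if its own strain, at one point and in one direction, is at least the true strain. Since strain is trace-free, these one-sided inequalities force equality. A generic initial state contains enough extremal packets, at widely separated scales.

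Several ingredients have precedents. Packing many experiments into one input underlies the single-measurement results \cite{CY,HLO} and Sussmann's universal inputs \cite{Sus}. Nonlinear interactions of known waves are used to solve inverse problems in \cite{KLU}. The response of short waves to strain is classical \cite{FV,LH}. Our use of the energy is related to the log-convexity argument of \cite{BT}. To our knowledge, the extremal argument for an unknown probe is new.

Section~\ref{s:notation} fixes notation, Section~\ref{s:scheme} describes the reconstruction scheme, and Section~\ref{s:results} states the results. The argument is outlined in Section~\ref{s:outline}. The expansions it requires are derived in Section~\ref{s:sens}, and the proofs are completed in Section~\ref{s:proofs}. An auxiliary regularity lemma is in Appendix~\ref{s:app}.

\section{Notation and Functional Setting}\label{s:notation}

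Integrals over $\Omega$ are taken with respect to normalized measure, and the dot product is extended bilinearly to complex vectors. Let $H$ be the space of real, mean-free, divergence-free $L^2$ vector fields, with inner product $(\cdot,\cdot)$ and norm $\|\cdot\|$. We write
\[
v=\sum_{k\in\mathbb Z^2\setminus\{0\}}v_ke_k,\qquad e_k=\ii\frac{k^\perp}{|k|}e^{\ii k\cdot x},\qquad \|v\|_b^2=\sum_k|k|^{2b}|v_k|^2 .
\]
The corresponding Sobolev spaces are $H^b$, and $H^\infty=\bigcap_bH^b$. Note that $\sum|k|^b|v_k|\le C\|v\|_{b+2}$. The strain of $v$ is the trace-free matrix $S_v=\frac12(\nabla v+\nabla v^T)$. It satisfies $\|S_v\|_{C^1}\le C\|v\|_4$, and $S_v=0$ implies $v=0$.

With $A=-\Delta$, and $B(v,w)$ the Leray projection of $v\cdot\nabla w$, equation \eqref{eq:intro} reads
\begin{equation}\label{eq:nse}
\frac{du}{dt}+\nu Au+B(u,u)=f,\qquad u(0)=u_0 .
\end{equation}
Throughout, $u$ is the solution with data $(u_0,f)$ and $v$ is the solution with data $(v_0,g)$. We use the following classical facts \cite{CF,FT,Tem}.

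\begin{Thm}\label{thm:classical}
Let $r\ge2$ be an integer, $f\in H^r$ and $u_0\in H$. Then \eqref{eq:nse} has a unique weak solution $u\in C([0,\infty);H)$, and the following hold.
\begin{enumerate}
\item[(i)] The map $u:(0,\infty)\to H$ is real-analytic, and $u\in C((0,\infty);H^{r+1})\cap C^1((0,\infty);H^{r-1})$.
\item[(ii)] If $u_0\in H^\alpha$ and $2\le\alpha\le b\le r+1$, then $u\in C([0,\infty);H^\alpha)$ and $\|u(t)\|_b\le Ct^{-(b-\alpha)/2}$ for $0<t\le1$. The constant is uniform for bounded $\|u_0\|_\alpha$ and $\|f\|_r$.
\item[(iii)] If $u_0^j\to u_0$ weakly in $H$ and $f^j\to f$ weakly in $H^r$, then $u^j(t)\to u(t)$ in $H$ for each $t>0$, boundedly on bounded time intervals.
\end{enumerate}
\end{Thm}

Let $\Delta_j$ be the projection onto $2^j\le|k|<2^{j+1}$. For an integer $s\ge5$ and $\kappa>0$, put
\[
\B=\{v\in H:\ \|\Delta_jv\|\le\kappa2^{-js}\text{ for all }j\ge0\}.
\]
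This is a closed ball of the Besov space $B^s_{2,\infty}$. We give it the metric of $H$. It is compact in $H^b$ for every $b<s$. A subset of a complete metric space is \emph{residual} if it contains a countable intersection of dense open sets.

\section{Description of the Reconstruction Scheme}\label{s:scheme}

Fix a bounded open interval $I\subset(0,\infty)$. Suppose that the prior information is $u_0\in\B$ and $f\in\mathcal F$, where
\[
\mathcal F=\{g\in H^\infty:\ \|g\|_j\le R_j\text{ for all }j\ge0\}
\]
and the bounds $R_j$ are arbitrary. At stage $L$ we are given a possibly noisy record $y_L\in L^2(I;P_2H)$. We choose a minimizer $(v_0^L,g^L)$ of
\begin{equation}\label{eq:ls}
\int_I\|P_2v(t)-y_L(t)\|^2\,dt\qquad\text{over }(v_0,g)\in P_L\B\times P_L\mathcal F .
\end{equation}
This is a continuous function on a finite-dimensional compact set, so a minimizer exists. The resolution $L$ of the reconstruction grows, while the observed space $P_2H$ keeps dimension twelve.

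\section{Statements of Main Results}\label{s:results}

In all statements $\nu>0$ is arbitrary.

\begin{Thm}\label{thm:low}
For every $s\ge5$ and $\kappa>0$ there is a residual set $\mathcal G\subset\B$ with the following property. Let $u_0\in\mathcal G$, $v_0\in\B$ and $f,g\in H^\infty$. If $P_2u=P_2v$ on some open time interval, then $u_0=v_0$ and $f=g$.
\end{Thm}

\begin{Cor}\label{cor:ls}
Let $u_0\in\mathcal G$ and $f\in\mathcal F$, and suppose that $y_L\to P_2u$ in $L^2(I;P_2H)$. Then any minimizers of \eqref{eq:ls} satisfy $v_0^L\to u_0$ in $H$ and $g^L\to f$ in every $H^j$.
\end{Cor}

The a priori bound can be traded for one more scalar signal.

\begin{Thm}\label{thm:energy}
For every integer $s\ge0$ there is a residual set $\mathcal G'\subset H^s$ with the following property. Let $u_0\in\mathcal G'$, $v_0\in H$ and $f,g\in H^\infty$. If
\[
P_2u(t)=P_2v(t)\quad\text{and}\quad\|u(t)\|=\|v(t)\|
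\]
on some open time interval, then $u_0=v_0$ and $f=g$.
\end{Thm}

If the rough part of the initial state is known, much less has to be observed.

\begin{Thm}\label{thm:one}
Let $\phi\in H$ be an eigenfunction of $A$, and let $s\ge0$ be an integer. There is a residual set $\mathcal K\subset H^s$ with the following property. Let $\psi\in\mathcal K$, and let $u_0-\psi$, $v_0-\psi$, $f$, $g$ belong to $H^\infty$. If $(u,\phi)=(v,\phi)$ on some open time interval, then $u_0=v_0$ and $f=g$.
\end{Thm}

\begin{Rmk}
A flow driven by a smooth force is smooth at positive times. Theorem~\ref{thm:one} therefore applies to any such flow, including one on the global attractor, once a known impulse $\psi$ has been added to it. The impulse can be arbitrarily small in $H^s$, and the same impulse works for all states and all forces.
\end{Rmk}

\begin{Rmk}\label{rmk:steady}
Genericity cannot be dropped from Theorems~\ref{thm:low} and~\ref{thm:energy}. Let $u_0$ be smooth with $u_0\ne P_2u_0$, and put $v_0=2P_2u_0-u_0$. Choose $f$ and $g$ so that $u_0$ and $v_0$ are steady states. They have the same low modes, the same energy and the same Besov norm. Hence no such $u_0$ belongs to $\mathcal G$ or $\mathcal G'$. Limited smoothness of the initial state is necessary for a statement that covers all smooth forces.
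\end{Rmk}

\begin{Rmk}
The proof of Theorem~\ref{thm:low} uses that generic elements of $\B$ nearly attain the bound $\kappa$ at infinitely many scales. The theorem says that such a state has strictly smaller Besov norm than any other state consistent with the data. We do not know whether low modes alone give generic uniqueness when the competing initial state is unrestricted. We also obtain no rate in Corollary~\ref{cor:ls}, and we make no claim of genericity in the sense of measure.
\end{Rmk}

\section{Outline of the Uniqueness Argument}\label{s:outline}

Rescaling time and velocity, we assume from now on that $\nu=1$.

\subsection*{Observable quadratic forms}
Let $M(x)$ be a symmetric matrix of real trigonometric polynomials, and put
\[
Q(v,w)=\int Mv\cdot w,\qquad Q(v)=Q(v,v).
\]
The choice $M=\Id$ gives the energy $\E(v)=\|v\|^2$. For $M=S_\phi$, equation \eqref{eq:nse} gives
\[
\frac d{dt}(u,\phi)+(u,A\phi)=(f,\phi)+Q(u).
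\]
By analyticity, observations that agree on an interval agree for all $t>0$. Since the forces are steady, we obtain
\begin{equation}\label{eq:jets}
\frac{d^n}{dt^n}Q(u(t))=\frac{d^n}{dt^n}Q(v(t)),\qquad t>0,\ n\ge1 .
\end{equation}
In Theorem~\ref{thm:one} this holds for $M=S_\phi$ with the given $\phi$. In Theorems~\ref{thm:low} and~\ref{thm:energy} it holds for $M=S_\phi$ with any $\phi\in P_2H$. In Theorem~\ref{thm:energy} it also holds for $M=\Id$.

We will expand \eqref{eq:jets} for states with a component at a high wavenumber $\La$. The leading term is quadratic in that component. The next term is smaller by $\La^{-2}$ and contains the strain of the rest of the state. The strain of the force enters at relative order $\La^{-4}$.

\subsection*{Test fields}
For $\epsilon_1,\epsilon_2\in\{\pm1\}$ let
\[
\phi=\nabla^\perp\big[\epsilon_1(\Theta(x_2)-\Theta(x_1))-\epsilon_2\sin x_1\sin x_2\big],\qquad\Theta(y)=\cos y+\tfrac14\cos2y ,
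\]
where $\nabla^\perp=(-\partial_2,\partial_1)$. Then $\phi\in P_2H$. The entries of its strain are
\[
S_\phi^{11}=-S_\phi^{22}=\epsilon_2\cos x_1\cos x_2,\qquad S_\phi^{12}=\frac{\epsilon_1}2\sum_{j=1,2}(\cos x_j+\cos2x_j).
\]
The function $\cos y+\cos2y$ has values in $[-9/8,2]$ and equals $2$ only at $y=0$. So the largest eigenvalue of $S_\phi(x)$ is at most $\rho=\sqrt5$, with equality only at $x=0$.

Translate these four fields by the points $x_0$ of a countable dense set. A \emph{test triple} $(x_0,\phi,a)$ consists of such a point, one of the four translated fields, and a unit vector $a$ with $S_\phi(x_0)a=\rho a$. We put
\[
W=\rho\,\Id-S_\phi\ge0 .
\]
On $\Omega\times\mathbb S^1$, the function $W(x)\xi\cdot\xi$ vanishes only at $(x_0,\pm a)$. By compactness, for every $\delta>0$ there is $C_\delta$ such that
\begin{equation}\label{eq:conc}
\Big|\int S_wz\cdot z-\|z\|^2S_w(x_0)a\cdot a\Big|\le\|w\|_4\Big(\delta\|z\|^2+C_\delta\int Wz\cdot z\Big)
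\end{equation}
for all $w\in H^4$ and $z\in H$.

One-sided information at test triples is enough to identify a field.

\begin{Lem}\label{lem:sign}
If $w\in H^4$ and $S_w(x_0)a\cdot a\ge0$ for all test triples, then $w=0$.
\end{Lem}

\begin{proof}
We have $a\otimes a=\frac12(\Id+\rho^{-1}S_\phi(x_0))$, so the hypothesis says that $S_w(x_0):S_\phi(x_0)\ge0$. The four matrices $S_\phi(x_0)$ come in opposite pairs and span the trace-free symmetric matrices. Hence $S_w(x_0)=0$ on a dense set.
\end{proof}

\subsection*{Wave packets}
For a real trigonometric polynomial $\chi$ and $q\in\mathbb Z^2\setminus\{0\}$, let
\[
p[\chi,q]=|q|^{-1}\nabla^\perp(\chi\cos q\cdot x).
\]
Its spectrum lies within a fixed distance of $\pm q$. If $|q|\to\infty$ and $q/|q|\to\theta$, then
\begin{equation}\label{eq:packet}
\int N\,p[\chi,q]\cdot p[\chi,q]\longrightarrow\frac12\int\chi^2\,N\theta^\perp\cdot\theta^\perp ,
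\end{equation}
uniformly for matrix fields $N$ in bounded subsets of $C^1$. In particular, take $\theta^\perp=\pm a$ and let $\chi^2$ concentrate near $x_0$. Then $\int Wp\cdot p/\|p\|^2$ is as small as we wish for large $|q|$.

\section{Sensitivity Analysis}\label{s:sens}

In this section $M$ is fixed and $n_*$ bounds the number of time derivatives taken. We put $r=2n_*+4$ and assume that all forces have $H^r$ norm at most $R$. Constants may depend on $M$, $n_*$ and $R$.

For a polynomial functional $T$ of $v$, define
\[
D_0T(v)=-T'(v)Av,\qquad D_1T(v)=-T'(v)B(v,v),\qquad D_2T(v)=T'(v)f ,
\]
and let $D=D_0+D_1+D_2$. Along a solution with force $f$, the $n$-th time derivative of $Q$ is $D^nQ$, for $t>0$ and $n\le n_*$.

Expand $D^n$ into words in $D_0,D_1,D_2$. Applied to $Q$, a word with $n_i$ copies of $D_i$ gives a finite sum of terms
\begin{equation}\label{eq:multi}
\sum_{|k_1+\dots+k_\ell|\le C}\mathsf m(k_1,\dots,k_\ell)\,w^1_{k_1}\cdots w^\ell_{k_\ell},\qquad\ell=2+n_1 .
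\end{equation}
Here $n_2$ of the slots $w^i$ hold $f$ and the others hold $v$. Let $K_1\ge K_2\ge\cdots$ be the lengths $|k_i|$ in decreasing order. Then $K_1\le CK_2$, and we call the two slots with the largest frequencies the \emph{top slots}. Since
\begin{equation}\label{eq:B}
|B(e_p,e_q)|\le\min\{|q|,|p+q|\},
\end{equation}
the symbols satisfy $|\mathsf m|\le CK_1^{2n_0+n_1}$. Young's inequality, with the top slots in $\ell^2$ and the others in $\ell^1$, gives two rules.
\begin{enumerate}
\item[(R1)] If $|\mathsf m|\le CK_1^{2b}K_3^{c}$, then each part of \eqref{eq:multi} with fixed top slots is bounded by $C$ times the product of the $H^b$ norms of the top slots and the $H^{c+2}$ norms of the other slots.
\item[(R2)] If $|\mathsf m|\le CK_1^{2n_*}$ and all slots are bounded in $H^2$, then any part in which a top slot is bounded in $H^r$ is $O(1)$.
\end{enumerate}
In particular $D^nQ$ is continuous on $H^{n_*}$.

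\subsection{Triad interactions}
For a function $F$ on $(0,\infty)$, define the bilinear form $Q_F$ by
\[
Q_F(e_k,e_{k'})=F(|k|^2+|k'|^2)\,Q(e_k,e_{k'}).
\]
Let $\ga_F(d,k,k')$ be the sum of $-2Q_F(B(e_d,e_k),e_{k'})$ over the six permutations of $(d,k,k')$. Then
\[
D_1Q_F(v)=\frac16\sum\ga_F\,v_dv_kv_{k'} .
\]
We study $\ga_F$ in the region $|d|\le|k|,|k'|$. Where it does not vanish, $|k+k'|\le C|d|$ and $|k|\asymp|k'|$. Write $\Ga=|k|^2+|k'|^2$ and $\hat k=k/|k|$.

Let $\ga_0$ be $\ga_F$ for $F=1$. Let $\ga_1$ be the same sum without the two permutations that put $e_d$ last. Let
\[
\ga_2=-4\int(S_{e_d}\hat k\cdot\hat k)\,Me_k\cdot e_{k'} .
\]

\begin{Lem}\label{lem:triad}
For $|d|\le|k|,|k'|$ we have $|\ga_0|+|\ga_1|+|\ga_2|\le C|d|$, with $C$ depending only on $M$. If $F(\Ga)=\Ga^ie^{-\tau\Ga}$ with $i\ge1$ and $\tau\ge0$, then, uniformly in $\tau$,
\begin{equation}\label{eq:triad}
\ga_F=F(\Ga)\ga_1+\Ga F'(\Ga)\ga_2+O\big(|d|^2|k|^{2i-1}e^{-c\tau|k|^2}\big)+O\big(|d|^{2i+1}e^{-\tau|d|^2}\big).
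\end{equation}
\end{Lem}

\begin{proof}
By \eqref{eq:B}, the two permutations with $e_d$ last are $O(|d|)$ when $F=1$. In general they give the last error in \eqref{eq:triad}.

Also by \eqref{eq:B}, $|B(e_k,e_d)|\le|d|$. The fields $e_d\cdot\nabla e_k$ and $e_k\cdot\nabla e_d$ have the same divergence, so $B(e_d,e_k)=e_d\cdot\nabla e_k+O(|d|)$. Therefore
\[
Q(B(e_d,e_k)+B(e_k,e_d),e_{k'})=X+O(|d|),\qquad X=\int\ii(e_d\cdot k)\,Me_k\cdot e_{k'} .
\]
Let $X'$ be $X$ with $k$ and $k'$ exchanged. We have $|X|\le C|k|$, and integration by parts gives
\[
X+X'=-\int(e_d\cdot\nabla M)e_k\cdot e_{k'}=O(1).
\]
This proves the bounds on $\ga_0$ and $\ga_1$. The bound on $\ga_2$ is immediate.

In $\ga_F$, the terms containing $X$ carry the factor
\[
F(|k+d|^2+|k'|^2)=F(\Ga)+2F'(\Ga)\,k\cdot d+O\big(|d|^2|k|^{2i-2}e^{-c\tau|k|^2}\big),
\]
and the terms containing $X'$ carry the same factor with $k$ and $k'$ exchanged. The parts containing $F(\Ga)$ add up to $F(\Ga)\ga_1$. Since $k'\cdot d=-k\cdot d+O(|d|^2)$ and $X'=-X+O(1)$, the parts containing $F'(\Ga)$ add up to $-8F'(\Ga)(k\cdot d)X$, up to the stated error. Finally, $\ii(k\cdot d)(e_d\cdot k)=S_{e_d}k\cdot k$, so that
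\[
-8(k\cdot d)X=2|k|^2\ga_2=\Ga\ga_2+O(|d|^2|k|).\qedhere
\]
\end{proof}

For a symbol $\ga$ we write
\[
[\ga](h;z)=\frac12\sum_{|d|\le|k|,|k'|}\ga(d,k,k')\,h_dz_kz_{k'} .
\]
If $|\ga|\le C|d|$, this is a quadratic form in $z\in H$ of norm at most $C\|h\|_3$. If $\ga$ is symmetric, then $\frac16\sum\ga v_dv_kv_{k'}$ equals $[\ga](v;v)$, except for terms in which the two smallest frequencies have equal length. There $|d|\asymp|k|$, so such terms are always absorbed by errors like those in \eqref{eq:triad}.

Let $\mathcal R_{ij}$ be the Fourier multiplier $\hat k_i\hat k_j$. Then
\begin{align}
[\ga_2](h;z)&=-2\sum_{i,j}\int S_h^{ij}\,M\mathcal R_{ij}z\cdot z+O(\|h\|_4\|z\|\|z\|_{-1}),\label{eq:g2}\\
[\ga_2](h;z)&=2\int S_hz\cdot z+O(\|h\|_4\|z\|\|z\|_{-1})\qquad\text{if }M=\Id.\label{eq:g2id}
\end{align}
Indeed, the error in \eqref{eq:g2} comes from dropping the restriction on $d$. The added terms have $|k|\le C|d|$, so their symbol is $O(|d|^2/|k|)$. For \eqref{eq:g2id}, use also $\hat k'=-\hat k+O(|d|/|k|)$ and $S\hat k^\perp\cdot\hat k^\perp=-S\hat k\cdot\hat k$ for trace-free $S$.

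\subsection{Time derivatives at one instant}

\begin{Prop}\label{prop:instant}
Let $\sigma\ge4$, $\La\ge1$ and $\sigma+2\le n\le n_*$. Suppose that
\begin{equation}\label{eq:scale}
\|v\|_b\le C_0(1+\La^{b-\sigma}),\qquad0\le b\le n .
\end{equation}
Put $\ga^{(n)}=\ga_0+(n-1)\ga_1+\binom n2\ga_2$. Then, with constants depending also on $C_0$,
\begin{align}
D^nQ(v)&=D_0^nQ(v)+\big[(-\Ga)^{n-1}\ga^{(n)}\big](v;v)+O(\La^{2n-2\sigma-3}),\label{eq:fine}\\
D^nQ(v)&=(-2)^nQ(A^{n/2}v)+O(\La^{2n-2\sigma-2}).\label{eq:crude}
\end{align}
In \eqref{eq:fine}, $\Ga$ may be replaced by $2|k||k'|$.

Suppose further that $n\ge\sigma+3$, and let $\tilde D$ be $D$ with $g$ in place of $f$. Then
\begin{equation}\label{eq:force}
D^nQ(v)-\tilde D^nQ(v)=\big[(-\Ga)^{n-2}\tilde\ga^{(n)}\big](f-g;v)+O(\La^{2n-2\sigma-5}),
\end{equation}
where $\tilde\ga^{(n)}=\ga_3+(n-1)\ga_0+\binom{n-1}2\ga_1+\binom n3\ga_2$, and $\ga_3=O(|d|)$ does not depend on $n$.
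\end{Prop}

\begin{proof}
Words with $n_1=0$ and $n_2\ge1$ are $O(1)$ by (R2). We claim that a word with $n_1\ge1$ is
\begin{equation}\label{eq:word}
O\big(1+\|v\|^2_{n-n_2-(n_1+1)/2}\big).
\end{equation}
By (R2) we may assume that the top slots hold $v$. By (R1) it then suffices to improve the symbol bound to $CK_1^{2n_0+n_1-1}K_3$.

Consider the first $D_1$ that is applied. If only copies of $D_0$ come before it, Lemma~\ref{lem:triad} gives the improvement. If a $D_2$ comes before it, then by \eqref{eq:B} it contributes a factor bounded by a multiple of the frequency of $f$, which is at most $K_3$. Later letters preserve the improvement. Indeed, when one frequency is split into two, the old values of $K_1$ and $K_3$ are at most twice the new ones. This proves \eqref{eq:word}.

Hence, up to the error in \eqref{eq:fine}, only $D_0^n$ and the words $D_0^{n-1-i}D_1D_0^i$ remain. By Lemma~\ref{lem:triad} with $\tau=0$, the symbol of $D_1D_0^iQ$ is $\ga_0$ for $i=0$, and
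\[
(-\Ga)^i(\ga_1+i\ga_2)+O(|d|^2|k|^{2i-1})\qquad\text{for }i\ge1 .
\]
Each later $D_0$ multiplies it by $-\Ga-|d|^2$. Summing over $i$ and applying (R1) gives \eqref{eq:fine}. The remark about $\Ga$ and formula \eqref{eq:crude} follow from $\Ga-2|k||k'|=(|k|-|k'|)^2$. This quantity is $O(|d|^2)$ in the cubic term and $O(1)$ in the quadratic term.

In \eqref{eq:force}, the words without $D_2$ cancel. By \eqref{eq:word}, only those with $n_1=n_2=1$ exceed the error. By (R2) we may assume that the force occupies the slot $d$ with the smallest frequency.

If $D_1$ is applied before $D_2$, there are $n-1-i$ words in which $i$ copies of $D_0$ come before $D_1$. Their symbols add up to
\[
(-\Ga)^{n-2}\Big((n-1)\ga_0+\sum_{i=1}^{n-2}(n-1-i)(\ga_1+i\ga_2)\Big)+O(|d|^2|k|^{2n-5}).
\]
If $D_2$ is applied first, each $D_0$ that comes before $D_1$ contributes only $O(|d|^2)$. So only the word $D_0^{n-2}D_1D_2$ exceeds the error. Its symbol is $(-\Ga)^{n-2}\ga_3$, with $\ga_3=-4Q(e_d,B(e_k,e_{k'}))$.
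\end{proof}

\subsection{Short times}
Elements of $\B$ need not be smooth, so for them we evaluate the derivatives at a small positive time.

\begin{Prop}\label{prop:short}
Let $n=n_*\ge2s$, $t=n/(2\La^2)$ and $F(\Ga)=\Ga^ne^{-t\Ga}$. As $\La\to\infty$, uniformly for $v_0\in\B$ and $\|g\|_r\le R$,
\[
(-1)^n\frac{d^n}{dt^n}Q(v(t))=Q_F(v_0)+T(v_0)+O(\La^{2n-2s-5/2}).
\]
Here $T(v_0)=[\Ga^{-1}F(\Ga)\mu(t\Ga)](v_0;v_0)$, and
\[
\mu(x)=-\ga_0+(x-n+1)\ga_1+\tfrac12\big(n-(x-n)^2\big)\ga_2 .
\]
\end{Prop}

\begin{proof}
Put $\sigma=s-\frac14$, so that $\B$ is bounded in $H^\sigma$. The error we allow is $O(\La^{2n-2\sigma-3})$. For $0\le\tau\le t$ and fixed $c\in(0,1]$, we have
\begin{align}
\|e^{-c(t-\tau)A}v(\tau)\|_b&\le C(1+\La^{b-\sigma}),&&0\le b\le r,\label{eq:s1}\\
\|e^{-c(t-\tau)A}(v(\tau)-e^{-\tau A}v_0)\|_b&\le C\La^{b-\sigma-1},&&\sigma\le b\le n,\label{eq:s2}\\
\|v(\tau)-v_0\|_3&\le C\La^{-1}.\label{eq:s3}
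\end{align}
For \eqref{eq:s1}, use the smoothing of the semigroup when $\tau\le t/2$, and Theorem~\ref{thm:classical}(ii) when $\tau\ge t/2$. For \eqref{eq:s2}, use Duhamel's formula and split the integral at time $t/2$. Before that time, $g-B(v,v)$ is bounded in $H^{\sigma-1}$. After it, $\|B(v,v)\|_b\le C\|v\|_{b+1}$. In both cases the integrand is $O(\La^{b+1-\sigma})$. For \eqref{eq:s3}, interpolate between the bounds for $v$ in $H^4$ and for $dv/d\tau$ in $H^2$.

By \eqref{eq:s1} and \eqref{eq:fine},
\begin{equation}\label{eq:end}
(-1)^n\frac{d^n}{dt^n}Q(v(t))=Q_{\Ga^n}(v(t))-[\Ga^{n-1}\ga^{(n)}](v(t);v(t))+O(\La^{2n-2\sigma-3}).
\end{equation}
Let $F_\tau(\Ga)=\Ga^ne^{-(t-\tau)\Ga}$. Then
\begin{equation}\label{eq:duh}
Q_{\Ga^n}(v(t))=Q_F(v_0)+\int_0^t\big(D_1Q_{F_\tau}(v(\tau))+2Q_{F_\tau}(g,v(\tau))\big)\,d\tau .
\end{equation}
The term containing $g$ is $O(1)$ by (R2). We expand the other term by Lemma~\ref{lem:triad}.

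By (R1) and \eqref{eq:s1}, the first error in \eqref{eq:triad} contributes $O(\La^{2n-2\sigma-1})$ to the integrand. For the second error use $|d|^{2\sigma}\le|k|^\sigma|k'|^\sigma$. It contributes at most
\[
C\|v(\tau)\|_\sigma^2\,\|e^{-(t-\tau)A}v(\tau)\|_{2n+3-2\sigma}\le C\La^{2n+3-3\sigma}\le C\La^{2n-2\sigma-1}.
\]
Since $t\asymp\La^{-2}$, both contributions are admissible.

In the remaining cubic terms of \eqref{eq:end} and \eqref{eq:duh}, replace $v(\tau)$ by $e^{-\tau A}v_0$ in the top slots and by $v_0$ in the slot $d$. By \eqref{eq:s1}--\eqref{eq:s3}, this again costs $O(\La^{2n-2\sigma-3})$. The resulting symbol is
\[
\int_0^t\big(F_\tau\ga_1+\Ga F_\tau'\ga_2\big)e^{-\tau\Ga}\,d\tau-\Ga^{n-1}e^{-t\Ga}\ga^{(n)}
=\frac{F(\Ga)}{\Ga}\Big(x\ga_1+\big(nx-\tfrac12x^2\big)\ga_2-\ga^{(n)}\Big),
\]
where $x=t\Ga$. The expression in parentheses on the right is $\mu(x)$.
\end{proof}

\section{Proofs of Uniqueness}\label{s:proofs}

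We begin with Theorem~\ref{thm:one}. In the other two theorems it supplies the force, once the initial state has been identified.

\subsection{A known rough part}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Let $M=S_\phi$, $\sigma=\max\{s,4\}+1$, $n_*=\sigma+6$ and $r=2n_*+4$. Fix $q_0\in\mathbb Z^2\setminus\{0\}$, a real trigonometric polynomial $\chi$ with rational coefficients, and $R\in\mathbb N$. Put $\theta=q_0/|q_0|$ and
\[
\Phi(h)=\int(S_h\theta\cdot\theta)(S_\phi\theta\cdot\theta)\,\chi^2 .
\]
Call $(u_0,v_0,f,g)$ admissible for $\psi\in H$ if $u_0-\psi$, $v_0-\psi$, $f$ and $g$ have $H^r$ norm at most $R$, and $(u,\phi)=(v,\phi)$ for all $t>0$. Define two sets.
\begin{itemize}
\item $\mathcal Z_1$ consists of the $\psi$ that have an admissible quadruple with $|\Phi(u_0-v_0)|\ge1/R$.
\item $\mathcal Z_2$ consists of the $\psi$ that have an admissible quadruple with $u_0=v_0$ and $|\Phi(f-g)|\ge1/R$.
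\end{itemize}
Both are closed in $H$, by weak compactness and Theorem~\ref{thm:classical}(iii).

Let $\bar\psi\in H$ be a trigonometric polynomial. For $q\in\mathbb Nq_0$, put $\La=|q|$ and $p=\La^{-\sigma}p[\chi,q]$. We claim that $\psi=\bar\psi+p$ lies in neither set when $\La$ is large.

For an admissible quadruple, $u_0$ and $v_0$ lie in $H^r$ and satisfy \eqref{eq:scale}. So \eqref{eq:jets} holds at $t=0$ for $1\le n\le n_*$. Apply \eqref{eq:fine} to both solutions, with $\sigma+3\le n\le\sigma+6$, and subtract. By (R2), the quadratic terms differ by $O(1)$, and in the cubic terms the top slots may be replaced by $p$. On the spectrum of $p$ we have $\Ga=2\La^2(1+O(\La^{-1}))$. Hence
\[
[\ga^{(n)}](h;p)=O(\La^{-2\sigma-1}),\qquad h=u_0-v_0 .
\]
Taking a second difference in $n$ gives
\begin{equation}\label{eq:small}
[\ga_2](h;p)=O(\La^{-2\sigma-1}).
\end{equation}
If $u_0=v_0$, we use \eqref{eq:force} in the same way and take a third difference in $n$. This gives \eqref{eq:small} with $h=f-g$.

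On the other hand, $\|\mathcal R_{ij}p-\theta_i\theta_jp\|=O(\La^{-\sigma-1})$. By \eqref{eq:g2} and \eqref{eq:packet}, we have $\La^{2\sigma}[\ga_2](h;p)=\Phi(h)+o(1)$, uniformly in $h$. So $\Phi(h)=o(1)$ in both cases, which proves the claim.

Since $\|p\|_s\to0$, the sets $\mathcal Z_1$ and $\mathcal Z_2$ are nowhere dense in $H^s$. Let $\mathcal K$ be the complement in $H^s$ of their union over all $q_0$, $\chi$ and $R$. Under the hypotheses of the theorem, $h=u_0-v_0$ satisfies $\Phi(h)=0$ for all $q_0$ and $\chi$. By polarization in $\chi$,
\[
(S_h\theta\cdot\theta)(S_\phi\theta\cdot\theta)=0\qquad\text{on }\Omega
\]
for a dense set of directions $\theta$. Therefore $S_h=0$ wherever $S_\phi\ne0$. That set is dense, so $h=0$. The same argument now gives $f=g$.
\end{proof}

\begin{Rmk}\label{rmk:rel}
The proof uses only $H^r$ regularity of the forces. Moreover, if $s\ge5$ and $\bar\psi\in\B$, then $\bar\psi+p\in\B$ for large $\La$. Trigonometric polynomials are dense in $\B$, so $\mathcal Z_1$ and $\mathcal Z_2$ are also nowhere dense in $\B$.
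\end{Rmk}

\subsection{Low modes and an a priori bound}

Fix a test triple $(x_0,\phi,a)$ and $n\ge2s$, and let $M=S_\phi$. For $J\in\mathbb N$ put $\La=\frac32\,2^J$. Let $F$ and $T$ be as in Proposition~\ref{prop:short}, and put
\[
Z^2=F(2\La^2)\,\kappa^24^{-Js}\asymp\La^{2n-2s}.
\]
In this subsection, $o(\cdot)$ refers to $J\to\infty$ with $n$ fixed.

\begin{Lem}\label{lem:max}
We have $T=O(Z^2\La^{-2})$ uniformly on $\B$. There is a constant $C_1$, depending only on $s$ and $\kappa$, with the following property. If $v_0=v_0^J\in\B$ satisfy $Q_F(v_0)\ge\max_\B Q_F-o(Z^2)$, then
\[
\big|2\La^2Z^{-2}T(v_0)-n\rho\,S_{v_0}(x_0)a\cdot a\big|\le C_1+o(1).
\]
\end{Lem}

\begin{proof}
Put $z=Z^{-1}F(2A)^{1/2}v_0$ and $y=|k|/\La$. Then $F(2|k|^2)/F(2\La^2)=\omega(y)^n$, where $\omega(y)=y^2e^{1-y^2}$ has its unique maximum $1$ at $y=1$. Hence
\[
\|\Delta_{J+i}z\|^2\le\lambda_i:=4^{-is}\max\{\omega(y)^n:\ 2^{i+1}/3\le y\le2^{i+2}/3\}.
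\]
We have $\lambda_0=1$. For some $\omega_*<1$ and all $n\ge2s$,
\begin{equation}\label{eq:lam}
\sum_{i\ne0}64^{|i|}\lambda_i\le C(s)\,\omega_*^n .
\end{equation}

The factor $e^{-t\Ga}$ splits as $e^{-t|k|^2}e^{-t|k'|^2}$. In all other factors we may replace $\Ga$ by $2|k||k'|$ or by $2|k|^2$. The relative error is $O(|k|^{-1})$ in $Q_F$ and $O(|d|/|k|)$ in $T$. With \eqref{eq:lam}, this gives, uniformly on $\B$,
\begin{align}
Z^{-2}Q_F(v_0)&=\rho\|z\|^2-\int Wz\cdot z+o(1),\label{eq:QF}\\
2\La^2Z^{-2}T(v_0)&=[y^{-2}\mu(ny^2)](v_0;z)+o(1).\label{eq:TF}
\end{align}
Since $|y^{-2}\mu(ny^2)|\le Cn^2(y^2+y^{-2})|d|$, the first assertion follows.

By \eqref{eq:QF}, $\max_\B Q_F\le Z^2(\rho\sum_i\lambda_i+o(1))$. This bound is asymptotically attained. To see this, place one wave packet in each of finitely many blocks $J+i$, with the largest norm allowed in $\B$. Choose its wavevector in the interior of the block, with $\omega$ close to its maximum there, and with direction tending to $a^\perp$. Let its envelope concentrate near $x_0$. Different packets do not interact in $\int Wz\cdot z$ for large $J$, and \eqref{eq:packet} makes this integral as small as we wish.

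Now let $v_0$ be as in the statement, and put $z^0=\Delta_Jz$. By \eqref{eq:QF} and the previous paragraph,
\[
\int Wz\cdot z\to0,\qquad\|z^0\|\to1 .
\]
The second limit forces the Fourier mass of $z^0$ to concentrate at $y=1$, in the interior of its block. As $W$ is a trigonometric polynomial, $\int Wz^0\cdot(z-z^0)\to0$. Since $W\ge0$, it follows that $\int Wz^0\cdot z^0\to0$, and hence that $\|Wz^0\|\to0$.

In \eqref{eq:TF}, the terms with $k$ outside block $J$ are bounded by $Cn^2\omega_*^{n/2}$, which is bounded independently of $n$. In the other terms we may set $y=1$, by concentration. We may also replace $z_{k'}$ by $z^0_{k'}$, since the terms with $|d|\ge c\La$ tend to zero. These terms therefore add up to
\[
[\ga_1-\ga_0](v_0;z^0)+\frac n2[\ga_2](v_0;z^0)+o(1).
\]
The first bracket is bounded independently of $n$. In the second, write $M=\rho\,\Id-W$. Then \eqref{eq:g2}, \eqref{eq:g2id} and \eqref{eq:conc} give
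\[
[\ga_2](v_0;z^0)=2\rho\int S_{v_0}z^0\cdot z^0+O(\|Wz^0\|)+o(1)=2\rho\,S_{v_0}(x_0)a\cdot a+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Fix a test triple, $n\ge2s$ and $R\in\mathbb N$, and put $r=2n+4$. Let $\mathcal Z$ be the set of $u_0\in\B$ for which there exist $v_0\in\B$ and $f,g$ with $\|f\|_r,\|g\|_r\le R$ such that $P_2u=P_2v$ for all $t>0$ and
\begin{equation}\label{eq:bad}
S_{v_0-u_0}(x_0)a\cdot a\le-C_1/n .
\end{equation}
This set is closed, by compactness and Theorem~\ref{thm:classical}(iii). We show that it has empty interior.

Let $\bar u\in\B$ and $L\in\mathbb N$. Let $u_0=u_0^J\in\B$ agree with $\bar u$ in the blocks $j\le L$, and with a maximizer of $Q_F$ over $\B$ in all other blocks. Then $\|u_0-\bar u\|\le C2^{-Ls}$. Only finitely many modes of the maximizer have been changed, so
\[
Q_F(u_0)=\max_\B Q_F+O(1)=\max_\B Q_F+o(Z^2\La^{-2}).
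\]
Suppose that $u_0^J\in\mathcal Z$ for infinitely many $J$. By \eqref{eq:jets} and Proposition~\ref{prop:short},
\[
Q_F(v_0)+T(v_0)=Q_F(u_0)+T(u_0)+o(Z^2\La^{-2}).
\]
Since $T=O(Z^2\La^{-2})$, both $u_0$ and $v_0$ satisfy the hypothesis of Lemma~\ref{lem:max}. Since $Q_F(v_0)\le\max_\B Q_F$, we also have
\[
T(v_0)\ge T(u_0)-o(Z^2\La^{-2}).
\]
The lemma now gives $n\rho\,S_{v_0-u_0}(x_0)a\cdot a\ge-2C_1-o(1)$. This contradicts \eqref{eq:bad}, because $\rho>2$. So $\mathcal Z$ is nowhere dense.

Remove from $\B$ all the sets $\mathcal Z$. Remove also the sets $\mathcal Z_2$ of Remark~\ref{rmk:rel}, for one eigenfunction $\phi\in P_2H$. The remaining set $\mathcal G$ is residual. Under the hypotheses of the theorem, \eqref{eq:bad} fails for every $n$ and every test triple. Lemma~\ref{lem:sign} gives $v_0=u_0$. Then $f=g$, as in the proof of Theorem~\ref{thm:one}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ls}]
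The pair $(P_Lu_0,P_Lf)$ is admissible in \eqref{eq:ls}, so the minimum tends to zero by Theorem~\ref{thm:classical}(iii). The set $\B\times\mathcal F$ is compact in $H\times H^\infty$. Any limit point of the minimizers has the same low modes as $u$ on $I$. By Theorem~\ref{thm:low}, it equals $(u_0,f)$.
\end{proof}

\subsection{Low modes and energy}

\begin{proof}[Proof of Theorem~\ref{thm:energy}]
Assume first that $s\ge4$. Put $\sigma=s+1$, $m=\sigma+2$, $n_*=\sigma+6$ and $r=2n_*+4$. Fix a test triple and $R\in\mathbb N$. Let $\mathcal Z$ be the set of $u_0\in H^s$ for which there exist $v_0\in H$ and $f,g$ with $\|f\|_r,\|g\|_r\le R$ such that the low modes and energies agree for all $t>0$ and
\begin{equation}\label{eq:bad2}
S_{v_0-u_0}(x_0)a\cdot a\le-1/R .
\end{equation}
By Lemma~\ref{lem:boot}, $\|v_0\|_4$ is bounded in terms of $\|u_0\|_4$ and $R$. So \eqref{eq:bad2} makes sense, and $\mathcal Z$ is closed in $H^s$. We show that every trigonometric polynomial $\bar u\in H$ is a limit of points outside $\mathcal Z$.

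\emph{Step 1: the probe.} For $\beta>0$ let
\[
\mathcal H(\zeta)=\La^{-2}\|(A-\La^2)\zeta\|^2+\beta\int W\zeta\cdot\zeta,\qquad\ell(\La,\beta)=\inf_{\|\zeta\|=1}\mathcal H(\zeta).
\]
Test $\mathcal H$ with normalized packets $p[\chi,q]$, where $|q-\La a^\perp|\le1$. For each $\chi$ the first term stays bounded as $\La\to\infty$. By \eqref{eq:packet}, $\limsup_{\La\to\infty}\ell(\La,\beta)$ is finite, and
\begin{equation}\label{eq:ground}
\lim_{\beta\to\infty}\ \limsup_{\La\to\infty}\ \ell(\La,\beta)/\beta=0 .
\end{equation}
From now on, $o(1)$ refers to $\La\to\infty$ with $\beta$ fixed. The part of a near-minimizer outside the annulus $\La/2\le|k|\le2\La$ has norm $O(\La^{-1})$. After truncating and normalizing, we obtain $\zeta^*$ with spectrum in this annulus, $\|\zeta^*\|=1$ and $\mathcal H(\zeta^*)=\ell(\La,\beta)+o(1)$. Put
\[
u_0=\bar u+\La^2A^{-m/2}\zeta^* .
\]
Then $u_0\to\bar u$ in $H^s$, and $u_0$ satisfies \eqref{eq:scale} with a constant independent of $\beta$.

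Suppose that $u_0\in\mathcal Z$ along a sequence $\La\to\infty$. By Lemma~\ref{lem:boot} and interpolation, $v_0$ lies in $H^{n_*}$ and also satisfies \eqref{eq:scale}, with a constant independent of $\beta$. Hence \eqref{eq:jets} holds at $t=0$ for $1\le n\le n_*$.

\emph{Step 2: what the data determine.} For $w\in\{u_0,v_0\}$ put $\zeta_w=\La^{-2}A^{m/2}w$. Then $\|\zeta_w\|_b\le C\La^b$ for $|b|\le2$. Also $\zeta_{u_0}-\zeta^*=\La^{-2}A^{m/2}\bar u$, so that
\[
\|\zeta_{u_0}\|=1+o(1),\qquad\mathcal H(\zeta_{u_0})=\ell(\La,\beta)+o(1).
\]
By \eqref{eq:crude}, with $n=m$ and with $M=\Id$ and $M=W$,
\begin{equation}\label{eq:match}
\|\zeta_{v_0}\|=1+o(1),\qquad\int W\zeta_{v_0}\cdot\zeta_{v_0}=\int W\zeta_{u_0}\cdot\zeta_{u_0}+o(1)\le\frac{\ell(\La,\beta)}\beta+o(1).
\end{equation}

Next take $M=\Id$, and consider
\[
\mathcal V(w)=\tfrac14(-2)^{-m}\La^{-6}(D+2\La^2)^2D^m\E(w),
\]
where $D$ is formed with the force belonging to $w$. By \eqref{eq:jets}, $\mathcal V(u_0)=\mathcal V(v_0)$. Put $\zeta_w^{i}=(A/\La^2)^{(i-1)/2}\zeta_w$ and $(c_0,c_1,c_2)=(1,-2,1)$. Formula \eqref{eq:fine}, for $n=m,m+1,m+2$, gives
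\[
\mathcal V(w)=\La^{-2}\|(A-\La^2)\zeta_w\|^2-\frac12\sum_{i=0}^2c_i\,[\ga^{(m+i)}](w;\zeta_w^i)+O(\La^{-1}).
\]
The sum is bounded. The first term is bounded for $w=u_0$, and hence also for $w=v_0$. Thus $\|(A/\La^2-1)\zeta_w\|\to0$. Together with the bounds on $\|\zeta_w\|_{\pm2}$ and the Cauchy--Schwarz inequality, this gives $\|\zeta_w^i-\zeta_w\|\to0$. The second difference of $\ga^{(n)}$ in $n$ is $\ga_2$. So \eqref{eq:g2id} yields
\begin{equation}\label{eq:V}
\mathcal V(w)=\La^{-2}\|(A-\La^2)\zeta_w\|^2-\int S_w\zeta_w\cdot\zeta_w+o(1).
\end{equation}

\emph{Step 3: comparison.} From \eqref{eq:match} and \eqref{eq:V},
\[
\int S_{v_0}\zeta_{v_0}\cdot\zeta_{v_0}-\int S_{u_0}\zeta_{u_0}\cdot\zeta_{u_0}=\mathcal H(\zeta_{v_0})-\mathcal H(\zeta_{u_0})+o(1)\ge-o(1),
\]
because $\mathcal H(\zeta_{v_0})\ge\ell(\La,\beta)\|\zeta_{v_0}\|^2$. The norms $\|u_0\|_4$ and $\|v_0\|_4$ are bounded independently of $\beta$. By \eqref{eq:conc} and \eqref{eq:match},
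\[
S_{v_0-u_0}(x_0)a\cdot a\ge-C\big(\delta+C_\delta\,\ell(\La,\beta)/\beta\big)-o(1).
\]
Choose $\delta$ small, then $\beta$ large using \eqref{eq:ground}, and then $\La$ large. This contradicts \eqref{eq:bad2}. So $\mathcal Z$ is nowhere dense.

As before, Lemma~\ref{lem:sign} and the proof of Theorem~\ref{thm:one} give uniqueness on a residual subset of $H^s$. This uniqueness holds among all forces in $H^r$.

Finally, let $s<4$, and keep the value of $r$ used for $s=4$. For $R\in\mathbb N$, consider the set of $u_0\in H$ for which the observations of some $(u_0,f)$ and $(v_0,g)$ agree, with
\[
\|f\|_r,\|g\|_r\le R,\qquad\|u_0-v_0\|_{-1}+\|f-g\|\ge1/R .
\]
Equal energies give $\|v_0\|=\|u_0\|$, so this set is closed in $H$ by Theorem~\ref{thm:classical}(iii). It misses a dense subset of $H^4$, and is therefore nowhere dense in $H^s$. Removing these sets for all $R$ completes the proof.
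\end{proof}

\appendix

\section{Regularity from the Energy}\label{s:app}

\begin{Lem}\label{lem:boot}
Let $r=2n_*+4$ and $\|f\|_r,\|g\|_r\le R$. Let $u_0\in H^j$ for an integer $2\le j\le n_*$, and let $v_0\in H$. If $\|u(t)\|=\|v(t)\|$ for all $t>0$, then $v_0\in H^j$ and
\[
\|v_0\|_j\le C(1+\|u_0\|_j),
\]
where $C$ depends only on $n_*$, $R$ and $\|u_0\|_2$.
\end{Lem}

\begin{proof}
For $t>0$ we use $(B(v,v),v)=(B(v,v),Av)=0$ to compute
\[
\frac{d^2}{dt^2}\E(v)=4\|v\|_2^2-6(Ag,v)+2\|g\|^2-2(g,B(v,v)).
\]
The last three terms are bounded in terms of $R$ and $\|v\|$. The same identity holds for $u$ and $f$. Hence $\|v(t)\|_2$ is bounded on $(0,1]$.

For $j\ge3$, every word in $D^j\E$ other than $D_0^j\E=(-2)^j\|\cdot\|_j^2$ has a symbol of size at most $CK_1^{2j-1}$. By (R1), it is bounded by $C(1+\|\cdot\|_{j-1/2}^2)$ on bounded subsets of $H^2$. By interpolation,
\[
\|v(t)\|_j^2\le C\Big(1+\Big|\frac{d^j}{dt^j}\E(v(t))\Big|\Big)=C\Big(1+\Big|\frac{d^j}{dt^j}\E(u(t))\Big|\Big)\le C(1+\|u(t)\|_j^2).
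\]
Letting $t\to0$ proves the lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AOT} A. Azouani, E. Olson and E. S. Titi, \emph{Continuous data assimilation using general interpolant observables}, J. Nonlinear Sci. 24 (2014), 277--304.

\bibitem{BT} C. Bardos and L. Tartar, \emph{Sur l'unicit\'e r\'etrograde des \'equations paraboliques et quelques questions voisines}, Arch. Rational Mech. Anal. 50 (1973), 10--25.

\bibitem{BH} A. Biswas and J. Hudson, \emph{Determining the viscosity of the Navier--Stokes equations from observations of finitely many modes}, Inverse Problems 39 (2023).

\bibitem{BCKM} J. Br\"ocker, G. Carigi, T. Kuna and V. R. Martinez, \emph{Reconstruction of wide spectrum forcing in transport-diffusion and Navier--Stokes equations}, arXiv:2504.00242.

\bibitem{CY} J. Cheng and M. Yamamoto, \emph{Identification of convection term in a parabolic equation with a single measurement}, Nonlinear Anal. 50 (2002), 163--171.

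\bibitem{CF} P. Constantin and C. Foias, \emph{Navier--Stokes Equations}, University of Chicago Press, 1988.

\bibitem{FLMW} A. Farhat, A. Larios, V. R. Martinez and J. P. Whitehead, \emph{Identifying the body force from partial observations of a two-dimensional incompressible velocity field}, Phys. Rev. Fluids 9 (2024).

\bibitem{FP} C. Foias and G. Prodi, \emph{Sur le comportement global des solutions non-stationnaires des \'equations de Navier--Stokes en dimension 2}, Rend. Sem. Mat. Univ. Padova 39 (1967), 1--34.

\bibitem{FT} C. Foias and R. Temam, \emph{Some analytic and geometric properties of the solutions of the evolution Navier--Stokes equations}, J. Math. Pures Appl. 58 (1979), 339--368.

\bibitem{FV} S. Friedlander and M. M. Vishik, \emph{Instability criteria for the flow of an inviscid incompressible fluid}, Phys. Rev. Lett. 66 (1991), 2204--2206.

\bibitem{HLO} T. Helin, M. Lassas and L. Oksanen, \emph{An inverse problem for the wave equation with one measurement and the pseudorandom source}, Anal. PDE 5 (2012), 887--912.

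\bibitem{KLU} Y. Kurylev, M. Lassas and G. Uhlmann, \emph{Inverse problems for Lorentzian manifolds and non-linear hyperbolic equations}, Invent. Math. 212 (2018), 781--857.

\bibitem{LH} A. Lifschitz and E. Hameiri, \emph{Local stability conditions in fluid dynamics}, Phys. Fluids A 3 (1991), 2644--2651.

\bibitem{Mar} V. R. Martinez, \emph{On the reconstruction of unknown driving forces from low-mode observations in the 2D Navier--Stokes equations}, arXiv:2208.00541.

\bibitem{MSW} V. R. Martinez, S. Strikwerda and X. Wan, \emph{Excitation and identifiability in the 2D Navier--Stokes equations}, arXiv:2609.31230.

\bibitem{Sus} H. J. Sussmann, \emph{Single-input observability of continuous-time systems}, Math. Systems Theory 12 (1979), 371--393.

\bibitem{Tem} R. Temam, \emph{Navier--Stokes Equations and Nonlinear Functional Analysis}, 2nd ed., SIAM, 1995.

\end{thebibliography}

\end{document}
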